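# Phase Slips in Ferromagnetic Condensates of Finite Thickness

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a one-dimensional, incompressible ferromagnetic condensate, the barrier protecting a persistent current diverges as 1/Δ when the polarization 1−Δ approaches one. We remove both simplifications and treat a compressible condensate of any spin s in a three-dimensional ring with convex cross-section. For a thick ring we find the dispersion relation to leading order, with matching upper and lower bounds. It is the smaller of two rescaled copies of the isoperimetric profile of the cross-section. One belongs to a coreless vortex with 2s quanta, the other to a singular vortex with one quantum and a tilted spin core. For centrally symmetric sections we also obtain the exact leading coefficient of the barrier. For any thickness W, length L and healing length ξ with W ≤ L and ΔL+ξ ≪ L, the barrier is of order W log[1+W/(ΔL+ξ)]. The 1/Δ law therefore holds only while ΔL exceeds both W and ξ.

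## I. Introduction

A supercurrent in a ring survives as long as the condensate cannot find the energy to unwind its phase. In a scalar condensate, unwinding forces the density to vanish somewhere. A ferromagnetic condensate can unwind through a spin texture instead. The texture must be built from atoms outside the fully polarized state, and conservation of magnetization limits their number.

Lamacraft [1] studied the resulting dispersion relation for an incompressible one-dimensional ring of circumference $L$. When the polarization $1-\Delta$ is close to one, the barrier is a magnetic soliton of size $\Delta L$. Its energy above that of uniform flow, per unit line density, is

$$\frac{8s}{\Delta L}\,\sin^2\frac{\pi(\ell-p)}{2s}. \tag{1}$$

Here $\ell$ is the momentum per particle in units of $2\pi/L$, and $p=0,\dots,2s-1$ labels a topological branch. Compressible two-component rings have been analyzed in one dimension using elliptic solutions [2]. Beyond one dimension there are simulations [3] of the experiment of Ref. [4], and vortex estimates of the barrier for spin 1 [5].

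In this paper we allow finite thickness and finite compressibility together, for every spin. A simple estimate shows why Eq. (1) must change. In a ring of thickness $W$ the minority atoms can fill a volume of order $\Delta LW^2$. Spread over the cross-section, they form a sheet of thickness $\Delta L$. Gathered into a tube across the ring, they form a vortex core of radius $\sqrt{\Delta LW}$, at only logarithmic cost. Our task is to find the best such configuration and to prove that nothing does better.

### A. Energy functional

The ring is a periodic channel with coordinates $x\in\mathbb R/L\mathbb Z$ and $y\in\omega$, where $\omega\subset\mathbb R^2$ is bounded, open and convex. Its thickness $W$ is the least distance between parallel lines enclosing $\omega$. We set $W$, $\hbar$, the mass and the mean density to one, and assume $L\ge1$. Write $\sigma=2s$. The energy of a state $\Psi\in H^1$ with values in $\mathbb C^{\sigma+1}$ is

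$$E[\Psi]=\int\Big[\tfrac12|\nabla\Psi|^2+\xi^{-2}V(\Psi)\Big]dx\,dy,\qquad V=(|\Psi|^2-1)^2+V_{\rm spin}. \tag{2}$$

No condition is imposed at the wall. $V_{\rm spin}$ is a fixed nonnegative quartic form, invariant under phase and spin rotations, which vanishes exactly on multiples of spin coherent states. This describes contact interactions in the ferromagnetic phase.

The zeros of $V$ form the manifold $\mathcal N$ of unit coherent states. By $\xi=0$ we mean the incompressible model, in which $\Psi\in\mathcal N$. For $\xi=0$ and $y$-independent states, Eq. (2) is the functional of Ref. [1].

Admissible states have fixed particle number and magnetization,

$$\langle|\Psi|^2\rangle=1,\qquad \langle\Psi^\dagger S_z\Psi\rangle=s(1-\Delta),\qquad 0<\Delta<1, \tag{3}$$

where brackets denote volume averages. We call the circle at fixed $y$ a *line*. Its momentum and the mean momentum are

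$$j(y)=\frac1{2\pi}\oint{\rm Im}\,\Psi^\dagger\partial_x\Psi\,dx,\qquad \ell=\frac1{|\omega|}\int_\omega j\,dy .$$

The dispersion relation $\mathcal E(\ell)$ is the infimum of $E$ over admissible states of momentum $\ell$. When $\xi=0$, the branch $\mathcal E_p(\ell)$ is defined by also requiring almost every line to have homotopy class $p\in\pi_1(\mathcal N)=\mathbb Z_\sigma$.

Let $\Psi_q=e^{2\pi iqx/L}|\mathbf n\rangle$ be the uniform flow with $q$ quanta, with $\mathbf n$ tilted in the $xz$ spin plane so that Eq. (3) holds. The barrier $\mathcal B_q$ is the infimum of $\max E-E[\Psi_q]$ over $H^1$-continuous paths of admissible states from $\Psi_q$ to any $\Psi_{q'}$ with $q'\ne q$.

### B. Dispersion and barrier

Two logarithms enter the answer:

$$\lambda=\max(\sqrt{\Delta L},\,\xi),\qquad A=\log\frac1\lambda,\qquad B=\log\frac\lambda\xi .$$

They determine two line tensions, in units of $\pi$:

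$$\tau_1=A+c_sB,\qquad \tau_\sigma=\sigma^2A,\qquad c_s=\frac{3s-2}{2(2s-1)}\quad(s\ge1). \tag{4}$$

For $s=1/2$ both tensions are defined to be $A$.

The geometry enters through the isoperimetric profile $I(a)$. This is the least perimeter, counted inside $\omega$, of a subset of area $a|\omega|$. For convex $\omega$ it is continuous and concave, with $I(a)=I(1-a)$ and $I(0)=0$ [6]. If $\omega$ is also centrally symmetric, a shortest bisecting curve is the shortest chord through the centre, so $I(1/2)=1$ [7].

Let $\|\ell\|$ be the distance from $\ell$ to the nearest integer. Our first result is that, as $A\to\infty$,

$$\boxed{\ \mathcal E(\ell)=\pi\min\Big\{\tau_1\,I(\|\ell\|),\ \tau_\sigma\,I\big(\|\ell\|/\sigma\big)\Big\}+o(A).\ } \tag{5}$$

The first entry is omitted when $\tau_1=\infty$. In the incompressible model, Eq. (1) is replaced branch by branch by

$$\mathcal E_p(\ell)=2\pi s^2\log\frac1{\Delta L}\;I\Big(\Big\|\frac{\ell-p}{2s}\Big\|\Big)+o(A). \tag{6}$$

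Our second result is

$$\pi I(\tfrac12)\min(\tau_1,\tau_\sigma)-o(A)\ \le\ \mathcal B_q\ \le\ \pi\min(\tau_1,\tau_\sigma)+o(A). \tag{7}$$

The two sides agree for discs, ellipses, rectangles and all other centrally symmetric sections. The errors in Eqs. (5)–(7) are uniform in $L$, $\Delta$ and $\xi$ at fixed $s$, $V$, $\omega$, and $\ell$ or $q$.

The third result covers thin rings as well. There are positive constants $c,C,\delta_0$, depending only on $s,V,\omega,q$, such that

$$c\log\Big(1+\frac1\Lambda\Big)\le\mathcal B_q\le C\log\Big(1+\frac1\Lambda\Big)\qquad\text{whenever }\ \Lambda\equiv\Delta L+\xi\le\delta_0L . \tag{8}$$

### C. Outline

Section II constructs the two vortices and proves the upper bounds in Eqs. (5) and (6). Section III proves the lower bounds, with no ansatz for the state. Section IV derives Eqs. (7) and (8), and Section V relates the results to other work. Constants $c,C$ never depend on $L$, $\Delta$ or $\xi$.

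## II. Two Vortices

### A. Loops of coherent states

A coherent state is a tensor power $\Psi=\psi^{\otimes\sigma}$ of a unit two-component spinor, which is determined up to a $\sigma$th root of unity. Thus $\mathcal N$ is the lens space $S^3/\mathbb Z_\sigma$ [1]. Along any curve in $\mathcal N$,

$$|\Psi'|^2=\sigma|\psi'|^2+\sigma(\sigma-1)\,({\rm Im}\,\psi^\dagger\psi')^2 . \tag{9}$$

A loop $\Psi(\varphi)$ has class $k$ if its lift obeys $\psi(2\pi)=e^{2\pi ik/\sigma}\psi(0)$. In particular, the fully polarized loop $e^{ik\varphi}|s\rangle$ has class $k$.

Let $\bar k\in\{0,\dots,\sigma-1\}$ be the residue of $k$, and define

$$\gamma(k)=\bar k(\sigma-\bar k),\qquad \kappa=\frac{c_s}{\sigma-1},$$

with $\kappa=0$ for $\sigma=1$. We show that every loop of class $k$ satisfies

$$\frac12\int_0^{2\pi}|\Psi'|^2d\varphi\ \ge\ \pi\kappa\,\gamma(k). \tag{10}$$

Only $\bar k\neq0$ needs proof. Put $\vartheta=\bar k/\sigma$. The Fourier modes of $\psi$ have wavenumbers $\nu\in\vartheta+\mathbb Z$, and each obeys $(\nu-\vartheta)(\nu-\vartheta+1)\ge0$. If $J$ is the mean of ${\rm Im}\,\psi^\dagger\psi'$, the mean of $|\psi'|^2$ is therefore at least $(2\vartheta-1)J+\vartheta(1-\vartheta)$. By Eq. (9), the mean of $|\Psi'|^2$ is at least

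$$\sigma(\sigma-1)J^2+\sigma(2\vartheta-1)J+\sigma\vartheta(1-\vartheta)\ \ge\ \frac{\gamma(k)-\sigma/4}{\sigma-1}.$$

Since $\gamma(k)\ge\sigma-1$ and $c_s=1-\sigma/[4(\sigma-1)]$, this gives Eq. (10).

### B. Coreless and singular profiles

Consider a plane with coordinates $(x,t)$ and polar coordinates $(r,\varphi)$. Let $\chi(x)$ increase smoothly from $0$ to $2\pi$ across $|x|<1/2$. Fix a phase factor $z(x,t)$, smooth except at the origin, such that

- $z=1$ for $|x|\ge1/2$ and for $t\le-1$;
- $z=e^{i\chi(x)}$ for $t\ge1$;
- $z=e^{i\varphi}$ for $r\le1/4$.

We orient $\varphi$ so that the winding numbers match. Both vortices have the form

$$\Phi_k=f(r)\,z^k\begin{pmatrix}\cos\Theta(r)\\ e^{-i\varphi}\sin\Theta(r)\end{pmatrix}^{\otimes\sigma}, \tag{11}$$

with $f=1$ and $\Theta=0$ for $r\ge R\equiv\lambda/A$.

The *coreless* vortex is of Anderson–Toulouse type [8]. It has $k=\sigma$ and $f=1$, and $\Theta$ decreases linearly from $\pi/2$ at the origin to zero at $R$. The core has bounded energy, and the flow around it costs $\pi\sigma^2\log(1/R)+O(1)$.

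The *singular* vortex has $k=1$ and $f=\min(1,r/r_c)$, where $r_c=\xi/(2A)$. By Eq. (9), for $r_c<r<1/4$,

$$|\partial_\varphi\Phi_1|^2=1-\sigma\sin^2\Theta+\sigma(\sigma-1)\sin^4\Theta .$$

For $\sigma\ge2$ the minimum is $c_s$, reached at $\sin^2\Theta_*=1/[2(\sigma-1)]$. This saturates Eq. (10). If $B>0$, we take $\Theta=\Theta_*$ for $r\le R/2$ and interpolate linearly to zero at $R$. The annulus $r_c<r<R/2$ then costs $\pi c_sB$. If $B=0$, we take $\Theta=0$ throughout, which gives a scalar vortex for any spin.

| | Coreless | Singular |
|---|---|---|
| Quanta $k$ | $2s$ | $1$ |
| Energy outside the spin core | $4\pi s^2A$ | $\pi A$ |
| Energy inside the spin core | $O(1)$ | $\pi c_sB$ |
| Density | Constant | Vanishes on the axis |

*Table I. Leading energies per unit length.*

We need only the vortex that attains the minimum in Eq. (5) or (7). For $B=0$ this is the scalar vortex, because concavity gives $I(a)\le\sigma I(a/\sigma)$. For $B>0$ and $\tau_1\ge\tau_\sigma$, which includes $\sigma=1$, it is the coreless vortex. Thus we always have $\tau_k=O(A)$, and $\Theta$ is nonzero only when $\lambda^2=\Delta L$.

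### C. Vortex lines in the ring

Let $T(y)$ be the signed distance to a curve, and set $\Psi=\Phi_k(x,T(y))$ for $|x|\le L/2$. Let $H(t)$ be the length of $\{T=t\}\cap\omega$.

The profile has energy $\pi\tau_k+O(\log A)$ in any fixed strip $|t|<\delta$. Outside the strip its energy per unit $t$ is bounded. The coarea formula gives

$$E\le\big[\pi\tau_k+O(\log A)\big]\sup_{|t|<\delta}H(t)+C_\delta . \tag{12}$$

Away from the core, $j=k$ where $T>0$ and $j=0$ where $T<0$. On lines through the core $j$ is bounded, since $f$, $\Theta$ and $\varphi$ have bounded variation along them.

Three adjustments are needed.

1. *Particle number.* For the singular vortex we multiply by a constant $1+O(\xi^2/L)$. This changes $E$ by $o(A)$.
2. *Magnetization.* The integral of $s|\Psi|^2-\Psi^\dagger S_z\Psi$ is either zero or $O(R^2)=O(\Delta L/A^2)$. The magnetization therefore exceeds the value in Eq. (3). A global rotation about the spin $y$ axis lowers it to that value without changing $E$ or $j$. The least positive angle that does so depends continuously on the state.
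3. *Background flow.* Multiplication by $e^{2\pi iqx/L}$ adds $q$ to $j$ and adds $2\pi^2|\omega|(q^2+2q\ell)/L$ to $E$. Reflection in $x$ reverses $j$.

We now choose the curve, using a standard approximation lemma [9]. Given $0<a<1$ and $\epsilon>0$, there is a set with $C^2$ boundary that covers exactly a fraction $a$ of $\omega$, and for which $H(t)\le I(a)+\epsilon$ at all small $t$. Take $T$ positive inside this set. Then $\ell=ka+o(1)$.

The enclosed area is strictly monotone under small shifts of $T$, and $\ell$ is continuous. A shift of size $o(1)$ therefore makes $\ell=ka$ exactly.

Taking $a=\|\ell\|/k$ and applying adjustment 3 proves the upper bound in Eq. (5). For Eq. (6), take $k=\sigma$ and write $\ell=q+\sigma a$ with $q\equiv p \pmod\sigma$. When $a=0$, a uniform flow suffices.

## III. Dispersion Relation

For the lower bounds it is enough to consider sequences of admissible states with $A\to\infty$ and $E\le CA$. We pass to subsequences freely and omit the index.

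Put $b=\kappa B$, so that $\tau_1=A+(\sigma-1)b$. If $b>(\sigma+1)A$, we increase $\xi$ until equality holds, at which point $\tau_1=\tau_\sigma$. For $\sigma=1$ we increase $\xi$ to $\lambda$. This cannot raise $E$, and it leaves the claimed bounds unchanged. We may therefore assume that $\xi>0$ and that $b/A$ converges.

We may also take $\Psi$ smooth, since all the quantities we use are continuous in $H^1$ and we will not need Eq. (3) to hold exactly.

### A. Winding number of a line

Write $\Psi=u|s\rangle+\eta$ with $\eta\perp|s\rangle$. Since $s|\Psi|^2-\Psi^\dagger S_z\Psi\ge|\eta|^2$, Eq. (3) implies

$$\int|\eta|^2\le s\Delta L|\omega|\le C\lambda^2 . \tag{13}$$

The magnetization constraint thus acts as a second potential, at the scale $\lambda$. The function $U=V+|\eta|^2$ vanishes only on the circle of fully polarized states. Define

$$g(y)=\oint\Big[\tfrac12|\nabla\Psi|^2+\xi^{-2}V+\lambda^{-2}|\eta|^2\Big]dx,\qquad \int_\omega g=E+O(1).$$

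We need two elementary estimates, neither of which requires large $A$. First, integration by parts gives $\nabla j=\pi^{-1}\oint{\rm Im}\,\nabla_y\Psi^\dagger\partial_x\Psi\,dx$. The planar Sobolev–Poincaré inequality then yields

$$\|j-\ell\|_{L^2(\omega)}\le C\int_\omega|\nabla j|\le CE . \tag{14}$$

Second, let $K=\oint|\partial_x\Psi|^2dx$ and $Q=\oint U\,dx$ on a given line, and fix a small $\theta>0$. If $KQ$ and $Q/L$ are small enough, then $U<\theta/2$ on the whole line. Indeed, $U\le\theta/4$ at some point, and an excursion to $\theta/2$ would give $\sqrt{KQ}\ge\oint|\partial_x\Psi|\sqrt U\,dx\ge c(\theta)$.

On such a line $u$ has a winding number $w$, and

$$2\pi|j-w|=\Big|\oint\big[(|u|^2-1)\,\partial_x\arg u+{\rm Im}\,\eta^\dagger\partial_x\eta\big]dx\Big|\le C\sqrt{KQ}. \tag{15}$$

Call a line *good* if $g(y)\le A^4$. It has $K\le2A^4$ and $Q\le\lambda^2A^4$. Since $\lambda=e^{-A}$, Eq. (15) applies and $j=w+o(1)$. The remaining lines occupy an area $O(A^{-3})$.

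### B. Cost of changing the winding number

The cost of a change $k$ in winding number will be bounded using

$$d(k)=\alpha|k|+\beta\gamma(k),\qquad \alpha=\min(\tau_1,\sigma A),\qquad \beta=\max(b-A,0). \tag{16}$$

This function satisfies $d(k)\ge A|k|$, and

$$d(1)=\tau_1,\qquad d(\sigma)=\min(\sigma\tau_1,\tau_\sigma),\qquad d(k)\le Ak^2+b\gamma(k). \tag{17}$$

To check the inequality for $1\le k\le\sigma$, divide by $k$. Both sides become affine, and the inequality holds at the two endpoints. For $k>\sigma$, use $\alpha\le Ak$ and $\beta\le b$.

The useful feature of $d$ is that it is a positive sum over *cuts* $S\subset\mathbb Z$:

$$d(i-i')=\sum_Sc_S\,|1_S(i)-1_S(i')|,\qquad c_S\ge0. \tag{18}$$

The half-lines $\{i\ge n\}$, each with weight $\alpha$, give the first term of Eq. (16). For the second, place the residues mod $\sigma$ on a cycle and give weight $\beta$ to each division of the cycle into two arcs. Two residues differing by $k$ are separated by exactly $\gamma(k)$ of these divisions. In particular, $\gamma$ and $d$ are subadditive.

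Call $(y,y')$ a *good pair* if both lines are good and $G\equiv\int_{[y,y']}g\le A^4$, where the integral is along the segment. We will show that, uniformly over good pairs,

$$G\ \ge\ [\pi-o(1)]\;d\big(w(y')-w(y)\big). \tag{19}$$

### C. Growth of discs in two stages

We use the construction of Sandier and Jerrard [10] in the following form. Finitely many closed discs can be merged into disjoint ones without increasing the sum of the radii. A disjoint family can then be grown so that the covered set increases and the total radius is multiplied by $e^t$ in time $t$. Except at finitely many mergers, each disc dilates about its centre at this rate. The annuli swept out are disjoint, so the gradient energy is at least

$$\int dt\sum_D r_D\oint_{\partial D}\tfrac12|\nabla\Psi|^2 . \tag{20}$$

Restrict $\Psi$ to the flat cylinder over $[y,y']$, and continue it beyond each end by its values on the end line. Fix $\delta>0$ and choose $\theta$ small enough for the following to hold:

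- On $\{V\le\theta\}$, the nearest-point projection onto $\mathcal N$ increases squared lengths by at most a factor $1+\delta$.
- On $\{U\le\theta\}$ we have $|u|^2\ge(1+\delta)^{-1}$, and a loop on which $u$ winds $k$ times projects to class $k$.

For large $A$, both $V$ and $U$ are below $\theta/2$ on the end lines. By the coarea formula,

$$\int_{\theta/2}^{\theta}{\rm length}\{V(\Psi)=v\}\,dv\le C_\theta\int|\nabla\Psi|\sqrt V\le C_\theta\,\xi G ,$$

where the middle integral is over the original cylinder. Some regular level set therefore consists of closed curves of total length at most $C_\theta\xi A^4$.

Cover each curve by a disc with radius equal to its length, and merge the discs. Their complement is connected and contains the far ends of the cylinder, so $V\le\theta$ there. The same argument covers $\{U>\theta\}$ by discs of total radius at most $C_\theta\lambda A^4$.

*First stage.* Grow the discs for $V$ during a time $B$. Their total radius remains at most $C_\theta\lambda A^4$. By Eq. (10), a circle of class $k$ contributes at least $\pi\kappa\gamma(k)/(1+\delta)$ to the sum in Eq. (20).

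*Second stage.* Add the discs for $U$, merge, and grow during a time $A'=A-10\log A$. A circle on which $u$ winds $k_D$ times now contributes at least $\pi k_D^2/(1+\delta)$.

The final total radius is $O(A^{-6})$. All discs therefore fit on the cylinder, and the gradient energy they collect beyond its ends is $O(A^{-2})$.

Select the time in the second stage at which $\sum_Dk_D^2$ is least. For each disc $D$ at that time, $k_D$ equals, mod $\sigma$, the sum of the classes of the first-stage discs inside it. This holds at every time of the first stage. Subadditivity of $\gamma$ then gives

$$G+o(1)\ \ge\ \frac\pi{1+\delta}\sum_D\big[A'k_D^2+b\gamma(k_D)\big]\ \ge\ \frac{\pi A'}{(1+\delta)A}\;d\Big(\sum_Dk_D\Big).$$

The last step uses Eq. (17) and subadditivity of $d$. Since $\sum_Dk_D=\pm[w(y')-w(y)]$ and $\delta$ is arbitrary, Eq. (19) follows.

### D. Reduction to perimeters

We pass to three dimensions by slicing, as in scalar Ginzburg–Landau theory [11].

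Fix a vector $h$. The points $y\in\omega\cap(\omega-h)$ for which $(y,y+h)$ is not a good pair occupy an area $O(A^{-3})$. By Eq. (14), they contribute $O(A^{-1/2})$ to the integral of $|j(y+h)-j(y)|$. Using Eq. (19) on the remaining points, we find, uniformly in $h$,

$$\int_{\omega\cap(\omega-h)}|j(y+h)-j(y)|\,dy\le C|h|+o(1).$$

Let $j_r(y)$ be the average of $j$ over the part of $\omega$ within distance $r$ of $y$. By convexity, that part has area at least $cr^2$ for $r\le{\rm diam}\,\omega$. Hence $\|j-j_r\|_{L^1}\le Cr+o(1)$.

Taking $r={\rm diam}\,\omega$ shows that $j-\ell$ is bounded in $L^1$. Averaging at fixed $r$ is a compact operator, so $j-\ell$ is precompact in $L^1$. Whenever $\ell$ stays bounded, we may therefore assume

$$j\to w_\infty\ \text{ in }L^1(\omega),\qquad \frac{g\,dy}{\pi A}\rightharpoonup\mu,\qquad \frac dA\to d_\infty .$$

Here $w_\infty$ is integer valued, and $\mu(\omega)\le\liminf E/(\pi A)$.

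Take a unit vector $n$ and a nonnegative function $\zeta\in C_c(\omega)$. For small $t>0$, Eq. (19) and Fatou's lemma give

$$\int\zeta(y)\,d_\infty\big(w_\infty(y+tn)-w_\infty(y)\big)dy\le\int\!\!\int_0^t\zeta(y-t'n)\,dt'\,d\mu(y).$$

Now choose any countable family of cuts with weights $c_S>0$ such that

$$\sum_Sc_S|1_S(i)-1_S(i')|\le d_\infty(i-i'),$$

and let $F_S=\{y:w_\infty(y)\in S\}$. Divide the integral inequality by $t$ and send $t\to0$. Lower semicontinuity of the variation gives $\sum_Sc_S|\partial_n1_{F_S}|\le\mu$ as measures.

Each $F_S$ thus has finite perimeter. Where their reduced boundaries overlap, the normals $\nu$ agree up to sign almost everywhere. The last inequality therefore says that $|n\cdot\nu|$ times the weighted boundary length is bounded by $\mu$. Taking the pointwise supremum over a countable dense set of directions $n$, we obtain

$$\liminf\frac E{\pi A}\ \ge\ \sum_Sc_S\,{\rm Per}(F_S;\omega)\ \ge\ \sum_Sc_S\,I\big(P(S)\big), \tag{21}$$

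where $P(S)=|F_S|/|\omega|$ is the probability distribution of $w_\infty$.

### E. Two winding numbers suffice

Use in Eq. (21) the cuts of Eq. (18), with the limiting weights for $d_\infty$. The right side is then a concave function of $P$, and the only constraint on $P$ is that its mean is $\ell$.

For integer $\ell$ the lower bound in Eq. (5) is trivial. Otherwise $P$ has no atom at $\ell$, and it is a mixture of two-point distributions with the same mean:

$$P=\sum_{i<\ell<i'}\frac{P_iP_{i'}(i'-i)}{Z}\cdot\frac{(i'-\ell)\delta_i+(\ell-i)\delta_{i'}}{i'-i},\qquad Z=\sum_{i'>\ell}P_{i'}(i'-\ell).$$

By Jensen's inequality it is enough to bound the right side of Eq. (21) for one such distribution. With $k=i'-i$, its value is

$$d_\infty(k)\,I\Big(\frac{\ell-i}k\Big)\ \ge\ \frac{d_\infty(k)}k\cdot kI\Big(\frac{\|\ell\|}k\Big). \tag{22}$$

Because $I$ is concave with $I(0)=0$, the second factor on the right is positive, concave and nondecreasing in $k$.

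For $k\ge\sigma$, the first factor is at least its value at $\sigma$, so such $k$ cannot improve on $k=\sigma$. For $1\le k\le\sigma$, the first factor is positive and affine. The logarithm of the product is then concave, and its minimum lies at $k=1$ or $k=\sigma$.

Inserting Eq. (17) and using $\sigma I(a/\sigma)\ge I(a)$ completes the proof of Eq. (5).

For Eq. (6), the initial increase of $\xi$ gives $\alpha=\sigma A$. Equation (15), which does not need smoothness, applies to the original incompressible states and shows that $w_\infty\in p+\sigma\mathbb Z$. Put $a=\|(\ell-p)/\sigma\|$, which we may assume is positive. In the mixture above, only gaps $k=N\sigma$ with $N\ge1$ occur. Each has value at least $\sigma^2NI(a/N)\ge\sigma^2I(a)$, which proves Eq. (6).

## IV. Energy Barrier

### A. Thick rings

Momentum is a poor coordinate for a phase slip when vortices of different charge compete, since a highly charged vortex can carry half a quantum without crossing half of the ring. We use instead

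$$X[\Psi]=\frac1{|\omega|}\int_\omega\min\big(1,|j-q|\big)\,dy .$$

This is continuous in $H^1$. It vanishes at $\Psi_q$ and equals one at every other $\Psi_{q'}$, so each path contains a state with $X=1/2$.

Consider a sequence of such states with $E\le CA$. We have $|j-q|<1$ on at least half of $\omega$, while $j-\ell$ is bounded in $L^1$. Hence $\ell$ is bounded, and Section III D applies. In the limit, $w_\infty=q$ on exactly half of $\omega$.

Use in Eq. (21) the single cut $S=\{q\}$, with weight $\min_{k\neq0}d_\infty(k)$. The function $d$ is concave on $[1,\sigma]$ and is at least $d(\sigma)$ beyond. Thus $\min_{k\ne0}d(k)=\min(\tau_1,\tau_\sigma)$, which gives the lower bound in Eq. (7).

For the upper bound we sweep a straight vortex across the ring. Let $n$ be parallel to two lines at unit distance that enclose $\omega$, and take $T(y)=t-y\cdot n$. All level sets of $T$ in $\omega$ have length at most one. By Eq. (12), $E\le\pi\tau_k+o(A)$ for every $t$.

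As $t$ increases, the state moves continuously from $|s\rangle$ to $e^{ik\chi(x)}|s\rangle$. We then interpolate the phase linearly to a uniform twist, at bounded energy. The adjustments of Section II C turn this into an admissible path from $\Psi_q$ to $\Psi_{q\pm k}$. This proves Eq. (7).

### B. Soliton limit

For $\Lambda$ below a small constant $\Lambda_0$, the quantities $A$, $\min(\tau_1,\tau_\sigma)$ and $\log(1+1/\Lambda)$ are comparable. Equation (8) then follows from Eq. (7). It remains to show that $\mathcal B_q$ is of order $1/\Lambda$ for $\Lambda_0\le\Lambda\le\delta_0L$.

Suppose that a state with $X=1/2$ has $E\le c_0/\Lambda$, where $c_0$ is small. By Eq. (14), $j$ is close in mean to the constant $\ell$, so $|\ell-q|$ is close to $1/2$. On more than half of the lines, $j$ is then at least $1/4$ away from every integer.

On the other hand, Eq. (13) gives

$$\int_\omega K\le2E,\qquad \int_\omega Q\le\xi^2E+s\Delta L|\omega|\le C\Lambda .$$

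More than half of the lines therefore have $KQ\le Cc_0$ and $Q/L\le C\delta_0$. For small $c_0$ and $\delta_0$ this contradicts Eq. (15), so every path reaches energy $c_0/\Lambda$. Since $E[\Psi_q]\le C/L\le C\delta_0/\Lambda$, the lower bound follows after decreasing $\delta_0$.

For the upper bound, take a profile (11) with core radius fixed at $1/4$. Use the $y$-independent states $\Phi_k(x/h,t)$, with $t\in[-1,1]$ as the path parameter, and then straighten the phase as before.

- If $\Delta L\ge\xi$, use the coreless profile with $h=\epsilon\Delta L$. Its energy is $O(1/h)$ and its magnetization deficit is $O(h)$, which is allowed for a small fixed $\epsilon$.
- If $\Delta L<\xi$, use the scalar profile with $h=\xi$. Its energy is $O(1/\xi)$, also after normalization by a factor $1+O(\xi/L)$.

The spin rotation costs nothing, and the background flow costs $O(1/L)$. Hence $\mathcal B_q\le C/\Lambda$, which completes the proof of Eq. (8).

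## V. Discussion

Equation (8) identifies the range of the one-dimensional theory. With the thickness restored, the barrier scales as $W^2/(\Delta L)$ while the soliton is longer than both $W$ and $\xi$. On further polarization it saturates at order $W^2/\xi$ in a thin ring, and becomes logarithmic in a thick one. The sinusoidal dispersion (1) gives way to the isoperimetric profile, whose minimizing curve marks the position of an optimal vortex line.

For $s\ge1$, compressibility matters even when the healing length is very short. The coreless vortex sets the barrier only if $c_sB>(4s^2-1)A$. For spin 1 and a centrally symmetric section,

$$\mathcal B_q=\pi W\min\big(A+\tfrac12B,\ 4A\big)\,[1+o(1)] .$$

To logarithmic accuracy, the incompressible result therefore requires $\xi/W<(\Delta L/W)^{7/2}$. Sonin argued from the prefactors of the logarithms that singly quantized vortices should usually dominate phase slips in the spin-1 ferromagnet [5]. Equation (7) gives the threshold at fixed magnetization for every spin, and excludes all other mechanisms at leading order.

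The two vortices can also share one dispersion curve. For a square section, $I(a)=\min(\sqrt{\pi a},1)$ when $a\le1/2$. If $s=1$ and $1/\sqrt2<\tau_1/\tau_2<\sqrt\pi/2$, Eq. (5) selects the coreless vortex near integer momenta and the singular vortex near half-integer momenta.

For scalar order parameters, Almeida found the leading logarithmic barrier in a planar annulus [12], and Stern obtained related logarithmic lower bounds in higher dimensions [13]. Line energies for a general order parameter manifold with one core scale were derived by Canevari and Orlandi [14]. Vortices with nested cores are familiar in spinor condensates [15]. The new steps here are the two-scale bound (19) produced by the magnetization constraint, and the concavity argument that reduces the fixed-momentum problem to two vortices.

Several limitations remain. Equations (5)–(7) have logarithmic accuracy, and Eq. (8) fixes only the order of magnitude. For sections without central symmetry, the two constants in Eq. (7) may differ. We have also neglected the curvature of the ring and the density profile of a trap. Finally, the critical polarization observed in Ref. [4] corresponds to $\Delta\approx0.36$, outside the regime controlled here, and we make no prediction for it.
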